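# A short proof that a smooth nuclear automaton is recovered from its limit groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Henriques and Nekrashevych proved that a smooth nuclear automaton is recovered, by iterated monodromy, from the shift on the geometric realization of its limit groupoid. We give a short, self-contained proof. It includes the covering property of the shift, the path-connectedness of the realization, and the independence of all choices. The proof writes down one regular covering of the realization, on which lifting through the shift is given by a formula.

## 1. Introduction

### Previous results

An automaton $\Pi$ has a limit groupoid $L(\Pi)$, which carries a shift map. Conversely, a self-covering of a path-connected space $X$ gives an automaton $\Pi(X)$. The main theorem of Bartholdi, Henriques and Nekrashevych [1, §6] says that $\Pi(|L(\Pi)|)$ is equivalent to $\Pi$ when $\Pi$ is nuclear and smooth, and equals $\Pi$ for suitable choices. Their proof cuts $|L(\Pi)|$ into tiles, makes loops transverse to the cuts, and records the crossings. I know of no other proof of this statement.

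The closest result is Nekrashevych's theorem that a finitely generated, contracting, self-replicating group $G$ is the iterated monodromy group of the shift on its limit orbispace $\mathcal X_G/G$. See [7, Chapter 5] and [9, Chapter 4], and [6] for a recent summary. That theorem covers more groups but concerns a different object. It rests on the topology of the limit $G$-space $\mathcal X_G$ and, since the action need not be free, on coverings and fundamental groups of orbispaces. It does not by itself give the theorem of [1]: the space $|L(\Pi)|$ can fail to be path connected even when $\mathcal X_G/G$ is a circle [1, §7.6].

### What is new

The theorem is that of [1]; the contribution is a simpler proof. We replace $\mathcal X_G$ by the realization $Y$ of a skew product of $L(\Pi)$. The group acts freely on $Y$, so ordinary covering theory suffices. The two topological facts needed about $Y$ both follow from viewing points of simplices as step functions.

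| Step | In [1] | Here |
|---|---|---|
| The shift is a covering | Metrizability of skeleta, a lemma on coequalizers of coverings, a direct limit | A step function is at distance $1$ from its translates |
| Path-connectedness | Infinite subdivision of the interval, then continuity case by case | Banach's fixed point theorem |
| Monodromy | Pushing loops into the 1-skeleton, critical locus, geometric tiles, transversality | Identity (4) |
| Independence of choices | Change of base point and a cited finiteness theorem | The same identity and a short count |

We use only path and homotopy lifting, Banach's theorem, and elementary facts about quotient topologies. No result on automata, limit spaces or classifying spaces is assumed.

### Credit for the ingredients

The maps $y\mapsto y\cdot v$ below are modelled on Nekrashevych's maps $\xi\mapsto\xi\otimes v$ of $\mathcal X_G$. Reading off monodromy from such equivariant maps is his method [7, 8]. The space of step functions is due to Hartman and Mycielski [3]; for its relation to classifying spaces see [2]. The fixed point argument adapts the proof of Hata's connectedness theorem [4] given in [5, §1.6]. The conjugating map in §5 is the one used in [1]. The finiteness of its set of states, which we reprove, is quoted there from [7, Corollary 2.11.7].

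## 2. Definitions and statement

The definitions are those of [1], written with right actions. Arrows and paths are composed from left to right.

**Automata.** Let $A$ be a finite alphabet. An automorphism $g$ of the tree $A^*$ has *sections* $g|_v$, defined by $(vw)^g=v^g\,w^{g|_v}$. They satisfy

$$g|_{vw}=(g|_v)|_w,\qquad (gh)|_v=g|_v\;h|_{v^g}.\tag{1}$$

Let $\Pi$ be a *nuclear* automaton and $\Gamma=\langle\Pi\rangle\le\operatorname{Aut}(A^*)$ its group. The state set $Q$ is a finite generating set of $\Gamma$, containing $1$ and closed under sections. On reading $a$, the state $q$ outputs $a^q$ and moves to $q|_a$. The set $Q$ is the smallest one with the following property.

* **(C)** For each $g\in\Gamma$, we have $g|_v\in Q$ for all sufficiently long words $v$.

The automaton is *smooth* if two further conditions hold.

* **(S1)** Every $q\in Q$ equals $q'|_a$ for some $q'\in Q$ and $a\in A$.
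* **(S2)** The graph on $A$ with an edge $a\to a^q$ whenever $q\in Q$ and $q|_a=1$ is strongly connected.

**The limit groupoid.** The objects of $L=L(\Pi)$ form the space $\Omega$ of left-infinite words $\dots a_2a_1$. An arrow is a left-infinite word

$$e=\dots(a_2,g_2)(a_1,g_1),\qquad g_i=g_{i+1}|_{a_{i+1}},$$

in which the $g_i\in\Gamma$ take finitely many values. It goes from $s(e)=\dots a_2a_1$ to $t(e)=\dots a_2^{g_2}a_1^{g_1}$. The composite $e*e'$ has the letters of $e$ and the group coordinates $g_ig_i'$. We identify objects with identity arrows and use the product topology.

By (C), all the $g_i$ lie in $Q$. The arrow space is therefore closed in a power of $A\times Q$, hence compact. The *shift* $f\colon L\to L$ deletes the last entry.

Let $L_k$ be the space of chains of $k$ composable arrows. The *geometric realization* $|L|$ is the quotient of $\coprod_k L_k\times\Delta^k$ by the usual face and degeneracy identifications. In particular, the edge of an identity arrow is collapsed to a point. A continuous functor induces a continuous map of realizations, which we denote by the same symbol.

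**The automaton of a covering.** Let $f\colon X\to X$ be a finite covering of a path-connected space. Choose $x\in X$ and, for each $a\in f^{-1}(x)$, a path $\ell_a$ from $x$ to $a$. Let $N$ be the kernel of the monodromy action of $\pi_1(X,x)$ on $\coprod_n f^{-n}(x)$.

The automaton $\Pi(X)$ has alphabet $f^{-1}(x)$. Its state set is a chosen subset $Q'\subseteq\pi_1(X,x)$ that generates $\pi_1(X,x)/N$. For $\gamma\in Q'$, let $\gamma_a$ be its $f$-lift starting at $a$, and let $b$ be the end of this lift. On reading $a$, the state $\gamma$ outputs $b$ and moves to a state congruent to $\ell_a\gamma_a\ell_b^{-1}$ modulo $N$. The set $Q'$ is required to contain such a state.

**Equivalence.** An automaton $\Pi'$ on an alphabet $A'$ is *equivalent* to $\Pi$ if there is a tree isomorphism $\varphi\colon A^*\to(A')^*$ such that:

* $\varphi\circ\Gamma\circ\varphi^{-1}=\langle\Pi'\rangle$;
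* $\varphi$ has finitely many states, all of the form $\varphi\circ g$ with $g\in\Gamma$.

Here the state of $\varphi$ at $v$ is the map $\psi$ defined by $\varphi(vw)=\varphi(v)\psi(w)$.

> **Theorem.** Let $\Pi$ be nuclear and smooth, and let $X=|L(\Pi)|$.
>
> **(a)** The space $X$ is path connected, and $f\colon X\to X$ is a covering of degree $\#A$.
>
> **(b)** For every base point, the paths $\ell_a$ and the set $Q'$ can be chosen so that $\Pi(X)=\Pi$, up to the names of letters and states.
>
> **(c)** For every choice of data, $\Pi(X)$ is equivalent to $\Pi$.

**Step functions.** Let $(M,\delta)$ be a metric space of diameter at most $1$. Let $\operatorname{Step}(M)$ be the space of right-continuous functions $[0,1)\to M$ with finitely many steps, with the metric

$$\rho(u,u')=\int_0^1\delta\big(u(z),u'(z)\big)\,dz .$$

For $\theta\in\Delta^k$, write $\langle m_0,\dots,m_k;\theta\rangle$ for the function taking the values $m_0,\dots,m_k$ on consecutive intervals of lengths $\theta_0,\dots,\theta_k$. It depends continuously on $(m_0,\dots,m_k,\theta)$. Indeed, the distance between two such functions is at most $\max_i\delta(m_i,m_i')$ plus the total displacement of the break points.

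## 3. A regular covering of $X$

For an arrow $e$ ending in $(a_1,g_1)$, put $c(e)=g_1|_{a_1}$. The map $c$ is locally constant, and $c(e*e')=c(e)c(e')$ by (1).

Let $ea$ be the word $e$ followed by $(a,c(e))$, and define $ev$ for $v\in A^n$ by iteration. Then

$$ev\colon s(e)v\to t(e)v^{c(e)},\qquad c(ev)=c(e)|_v,\qquad (e*e')v=ev*e'v^{c(e)}.\tag{2}$$

Each entry of an arrow forces the next group coordinate. So $ev$ is the only $f^n$-preimage of $e$ with source $s(e)v$. Likewise, a chain $\lambda$ has exactly one $f^n$-preimage $\lambda v$ whose initial object ends in $v$. The map

$$L_k\times A^n\to L_k,\qquad(\lambda,v)\mapsto\lambda v\tag{3}$$

is a homeomorphism: it appends locally constant entries, and its inverse removes them.

Let $\widetilde L$ be the groupoid with object space $\Omega\times\Gamma$, where $\Gamma$ is discrete, and with arrows

$$(e,g)\colon\ (s(e),g)\to(t(e),g\,c(e)),$$

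composed as in $L$. Put $Y=|\widetilde L|$. For $h\in\Gamma$ and $v\in A^n$, define

$$p(e,g)=e,\qquad h(e,g)=(e,hg),\qquad (e,g)\cdot v=(ev^g,\,g|_v).$$

These are continuous functors, the last one by (1) and (2). They give a map $p\colon Y\to X$, a left action of $\Gamma$ on $Y$, and self-maps $y\mapsto y\cdot v$ of $Y$. We have

$$f^n\big(p(y\cdot v)\big)=p(y),\qquad (hy)\cdot v=h|_v\,(y\cdot v^h).\tag{4}$$

It suffices to check these identities on arrows. There the first is immediate, and the second is $(hg)|_v=h|_v\,g|_{v^h}$.

**Lemma 1.** *The group $\Gamma$ acts freely on $Y$, and $p$ is a covering whose fibres are the orbits. Each $f^n\colon X\to X$ is a covering. For every $y\in Y$, the map $v\mapsto p(y\cdot v)$ is a bijection $A^n\to f^{-n}(p(y))$.*

*Proof.* Let $\Gamma$ act on $Y\times A^n$ by $h(y,v)=(hy,v^{h^{-1}})$. We claim that $(y,v)\mapsto p(y\cdot v)$ induces a homeomorphism

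$$(Y\times A^n)/\Gamma\cong X.\tag{5}$$

A chain in $\widetilde L$ is a chain $\lambda$ in $L$ together with the $\Gamma$-coordinate $g$ of its initial object. On chains, our map is $(\lambda,g,v)\mapsto\lambda v^g$. By (3), it is an open surjection whose fibres are the $\Gamma$-orbits. This remains true after multiplying by $\Delta^k$, and the map commutes with faces and degeneracies.

Thus $X$ is obtained from $\coprod_k\widetilde L_k\times A^n\times\Delta^k$ by dividing by $\Gamma$ and then making the simplicial identifications. Taking the two quotients in the other order gives (5). In particular $X=Y/\Gamma$, and by (4), $f^n$ becomes the projection $(Y\times A^n)/\Gamma\to Y/\Gamma$.

Give $\Gamma$ the metric with values $0$ and $1$. If $y$ has coordinates $\theta$ in a simplex with vertices $(\xi_0,g_0),\dots,(\xi_k,g_k)$, put

$$u(y)=\langle g_0,\dots,g_k;\theta\rangle\in\operatorname{Step}(\Gamma).$$

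A face identification deletes an empty interval, and a degeneracy merges adjacent intervals with the same value. So $u$ is well defined and continuous on $Y$.

For $h\ne1$, the functions $u(hy)=h\,u(y)$ and $u(y)$ differ everywhere, so they are at distance $1$. Given $y_0\in Y$, the open neighbourhood

$$U=\{y:\rho(u(y),u(y_0))<\tfrac12\}$$

therefore satisfies $hU\cap U=\varnothing$ for all $h\neq1$. Orbit maps are open. Hence $p(U)$ is open and is evenly covered by $p$, with sheets $hU$. It is also evenly covered by $f^n$, whose sheets are the images of the sets $U\times\{v\}$, $v\in A^n$. ∎

## 4. Paths

**Lemma 2.** *The space $Y$ is path connected.*

*Proof.* Applying (S1) repeatedly gives, for each $q\in Q$, an arrow $\hat q$ with $c(\hat q)=q$. The edge $(\hat q,g)$ of $Y$ joins $\Omega\times\{g\}$ to $\Omega\times\{gq\}$. The set $Q$ generates $\Gamma$, and every point of $Y$ is joined to a vertex within a simplex. Using the $\Gamma$-action, it therefore suffices to join any two points of $\Omega\times\{1\}$.

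*Step 1: a metric model for the edges with $c=1$.* The set $T=c^{-1}(1)$ of arrows is compact and contains $\Omega$. Give it the metric $2^{-j}$, where $j$ is the length of the longest common suffix. For $e\in T$ and $r\in[0,1]$, put

$$F_e(r)=\big\langle s(e),\,e,\,t(e);\ (1-r,\ r-r^2,\ r^2)\big\rangle\in\operatorname{Step}(T).$$

Then $F_e$ is a path from $s(e)$ to $t(e)$, viewed as constant functions. Let $K$ be the set of all $F_e(r)$. The map $T\times[0,1]\to K$ is a continuous surjection from a compact space to a metric space. So $K$ is compact and this map is a quotient map.

Send $F_e(r)$ to the point with parameter $r$ on the edge $(e,1)$ of $Y$. This is well defined. If $e$ is not an identity and $0<r<1$, then $F_e(r)$ determines $e$ and $r$: its only non-identity value is $e$, first taken at $1-r$. Otherwise $F_e(r)$ is a constant $\xi\in\Omega$, and its image is the vertex $(\xi,1)$. The resulting map $K\to Y$ is continuous by the quotient property. It now suffices to join any $\xi,\eta\in\Omega$ in $K$.

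On $T$, the map $e\mapsto ea$ appends the fixed entry $(a,1)$. It preserves $T$, halves distances, and commutes with $s$ and $t$. Applied to the values of step functions, it gives a map

$$K\to K,\qquad F_e(r)\mapsto F_e(r)a=F_{ea}(r),$$

which also halves distances.

*Step 2: a fixed point.* For each pair $\xi,\eta\in\Omega$, fix a walk $a_0,\dots,a_k$ in the graph (S2) from the last letter of $\xi$ to the last letter of $\eta$. Let $q_i$ be a state giving its $i$-th edge, and put $e_i=\hat q_i\,a_{i-1}$. By (2), $e_i\in T$, and we may write

$$\xi=\xi_0a_0,\qquad e_i\colon\eta_{i-1}a_{i-1}\to\xi_ia_i,\qquad \eta=\eta_ka_k .$$

Let $\mathcal B$ be the set of families $\beta=(\beta_{\xi,\eta})_{\xi,\eta\in\Omega}$ of maps $[0,1]\to K$, *not necessarily continuous*, with $\beta_{\xi,\eta}(0)=\xi$ and $\beta_{\xi,\eta}(1)=\eta$. It is nonempty and complete in the supremum metric. Define $\Phi\colon\mathcal B\to\mathcal B$ by concatenation, giving equal time to each piece:

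$$(\Phi\beta)_{\xi,\eta}=(\beta_{\xi_0,\eta_0}a_0)\,F_{e_1}\,(\beta_{\xi_1,\eta_1}a_1)\cdots F_{e_k}\,(\beta_{\xi_k,\eta_k}a_k).$$

The endpoints of consecutive pieces match. By Step 1, $\Phi$ is a contraction with constant $\frac12$, so it has a fixed point $\beta$. Put

$$\omega=\sup_{\xi,\eta,r}\ \limsup_{r'\to r}\ \rho\big(\beta_{\xi,\eta}(r'),\beta_{\xi,\eta}(r)\big)\le1 .$$

The pieces $F_{e_i}$ are continuous, and appending a letter halves distances. So $\beta=\Phi\beta$ gives $\omega\le\omega/2$. Hence $\omega=0$, and each $\beta_{\xi,\eta}$ is a continuous path from $\xi$ to $\eta$. ∎

## 5. Proof of the theorem

Part **(a)** follows from Lemmas 1 and 2, since $X=p(Y)$.

### The monodromy

Fix any $x\in X$ and any $y\in p^{-1}(x)$. By Lemma 1, we may identify $A^n$ with $f^{-n}(x)$ through $v\mapsto p(y\cdot v)$.

For a path $\gamma$ starting at $x$, let $\tilde\gamma$ be its $p$-lift starting at $y$. If $\gamma$ is a loop, then $\tilde\gamma$ ends at $m(\gamma)y$ for a unique $m(\gamma)\in\Gamma$. This defines a homomorphism $m\colon\pi_1(X,x)\to\Gamma$, which is onto by Lemma 2.

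Let $g=m(\gamma)$. By (4), the path $p(\tilde\gamma\cdot v)$ is the $f^n$-lift of $\gamma$ starting at $v$, and it ends at $p((gy)\cdot v)=p(y\cdot v^g)$. So $\gamma$ acts on the tree of preimages exactly as $g$ acts on $A^*$. Since $\Gamma$ acts faithfully, $N=\ker m$.

Now take any connecting paths $\ell_a$. The lift $\tilde\ell_a$ ends at $h_a(y\cdot a)$ for some $h_a\in\Gamma$. Put $b=a^g$. By (4), the lift $\tilde\gamma\cdot a$ of $\gamma_a$ runs from $y\cdot a$ to $g|_a(y\cdot b)$. The three pieces of $\ell_a\gamma_a\ell_b^{-1}$ therefore lift successively to paths

$$y\ \longrightarrow\ h_a(y\cdot a)\ \longrightarrow\ h_a\,g|_a\,(y\cdot b)\ \longrightarrow\ h_a\,g|_a\,h_b^{-1}\,y .$$

Thus, on reading $a$, a state $\gamma$ with $m(\gamma)=g$ outputs $b=a^g$, and its transition is governed by

$$m(\ell_a\gamma_a\ell_b^{-1})=h_a\;g|_a\;h_b^{-1}.\tag{6}$$

### Proof of (b)

By Lemma 2, we may take $\ell_a$ to be the projection of a path from $y$ to $y\cdot a$. Then every $h_a$ equals $1$. For each $q\in Q$ choose one element of $m^{-1}(q)$, and let $Q'$ be the set of these elements. It generates $\pi_1(X,x)/N\cong\Gamma$.

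By (6), on reading $a$, the state over $q$ outputs $a^q$. The required next state exists in $Q'$ and is the one over $q|_a$. So $m\colon Q'\to Q$ identifies $\Pi(X)$ with $\Pi$.

### Proof of (c)

Let $\Pi'=\Pi(X)$ be built from arbitrary data. Define a tree automorphism $\varphi$ of $A^*$ recursively by $\varphi(av)=a\,\varphi(v^{h_a^{-1}})$, and put $\varphi_g(v)=\varphi(v^g)$. Then

$$\varphi_g(av)=b\;\varphi_{g|_ah_b^{-1}}(v),\qquad\text{where } b=a^g.\tag{7}$$

Write $\Pi'_\gamma$ for the transformation defined by $\gamma\in Q'$. We show by induction on word length that $\Pi'_\gamma\circ\varphi=\varphi_{m(\gamma)}$ for all $\gamma\in Q'$. Let $g=m(\gamma)$, and let $\gamma'$ be the state reached from $\gamma$ on reading $a$. The induction hypothesis, (6) and (7) give

$$\Pi'_\gamma\big(\varphi(av)\big)=b\;\Pi'_{\gamma'}\big(\varphi(v^{h_a^{-1}})\big)=b\;\varphi\big(v^{g|_ah_b^{-1}}\big)=\varphi_g(av).$$

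Since $m(Q')$ generates $\Gamma$, we obtain $\langle\Pi'\rangle=\varphi\circ\Gamma\circ\varphi^{-1}$.

By (7), every state of $\varphi=\varphi_1$ has the form $\varphi_g=\varphi\circ g$. It remains to show that only finitely many occur.

Let $S$ consist of $Q$, the elements $h_a^{-1}$, and all their sections. It is finite by (C), contains $1$, and is closed under sections. Write $S^j$ for the set of products of $j$ elements of $S$. By (1) and (7), reading $v$ leads from $\varphi_g$ to some $\varphi_{g'}$ with

$$g'\in g|_v\,S^{|v|}.$$

By (C), there is $D\ge1$ such that $g|_v\in S$ whenever $g\in S^2$ and $|v|=D$. Grouping factors in pairs and using (1), we get $g|_v\in S^D$ whenever $g\in S^{2D}$ and $|v|=D$. So reading $D$ letters takes an index in $S^{2D}$ to another index in $S^{2D}$. Reading fewer letters takes it into $S^{3D}$. Every state of $\varphi_1$ therefore has an index in the finite set $S^{3D}$. ∎

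**Remark.** Lemma 1 uses neither contraction nor smoothness. So for any invertible automaton, the iterated monodromy group of $|L(\Pi)|$ at any base point is the subgroup $\operatorname{im}m$ of $\Gamma$. Smoothness enters only to show that $Y$ is path connected.
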